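\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[thmintro]{Problem}
\numberwithin{equation}{section}

\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathbb M}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
\newcommand{\Ka}{\overline{K}_1^{\mathrm{alg}}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Th}{Th}
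\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ad}{Ad}

\title[Zero-dimensional morphisms]{A $K$-theoretic characterisation of zero-dimensional morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the nuclear dimension of every unital $^*$-homomorphism between classifiable $\Cs$-algebras. It is zero if the domain is quasidiagonal and the map vanishes on Hausdorffised algebraic $K_1$ and on $K_1$ with finite coefficients, and it is one otherwise. The same holds for non-simple nuclear domains which have no finite dimensional representations and whose quotients satisfy the UCT.

We then show that zero-dimensional morphisms need not factor through AF-algebras, even approximately, and that no Borel condition on the invariant decides when they do. Up to approximate unitary equivalence, a factorisation does exist when a finite codomain has real rank zero or at most three extreme traces. The number three is optimal.
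\end{abstract}

\maketitle

\section*{Introduction}

The separable $\Cs$-algebras of nuclear dimension zero are the AF-algebras \cite{Win,WZ}. Nuclear dimension is also defined for $^*$-homomorphisms \cite{TW}. For a unital map $\theta\colon A\to B$, the value zero means that each finite subset of $\theta(A)$ lies arbitrarily close to finite dimensional subalgebras of $B$. These subalgebras need not be near $\theta(A)$ themselves, so the usual argument for arranging them in an increasing sequence is not available. Bosa, Gabe, Sims, and White proved that a full nuclear $\mathcal O_2$-stable map is zero-dimensional exactly when its domain is quasidiagonal \cite[Theorem D]{BGSW}, and raised the general question.

\begin{problem}[{\cite[Problem 7.3]{BGSW}}]\label{problem}
Determine which $^*$-homomorphisms have nuclear dimension zero.
\end{problem}

Castillejos and Neagu \cite{CN} took up this problem for the maps classified in \cite{CGSTW}, with simple domain. They showed that such a map is zero-dimensional if and only if it factors through a simple AF-algebra once $B$ is enlarged to its sequence algebra. They also found obstructions in the total invariant, and proved that these are complete when the domain or codomain has real rank zero and suitable $K$-groups are torsion free (\cite[Theorems B, C, and 4.2]{CN}).

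Our main theorem says that their obstructions are always complete. No assumption on real rank or torsion is needed, and the domain does not have to be simple.

\begin{thmintro}\label{main}
Let $A$ be a unital separable nuclear $\Cs$-algebra all of whose quotients satisfy the UCT, let $B$ be a unital simple separable nuclear $\Z$-stable $\Cs$-algebra, and let $\theta\colon A\to B$ be a unital embedding. Suppose that $A$ has no non-zero finite dimensional representations, or that $B$ has real rank zero. Then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\dimnuc\theta=0$;
\item $A$ is quasidiagonal, $\Ka(\theta)=0$, and $K_1(\theta;\bZ/q)=0$ for all $q\geq2$.
\end{enumerate}
If these conditions fail, then $\dimnuc\theta=1$. The implication {\rm(ii)$\Rightarrow$(i)} holds without the hypothesis on finite dimensional representations or real rank.
\end{thmintro}

The condition $\Ka(\theta)=0$ says that every unitary matrix over $\theta(A)$ is a limit of products of commutators of unitary matrices over $B$. Quasidiagonality is automatic when $B$ has a trace \cite{TWW}. Call a $\Cs$-algebra \emph{classifiable} if it is unital, simple, separable, nuclear, $\Z$-stable, and satisfies the UCT. Then Theorem \ref{main} solves Problem \ref{problem} for all unital maps between classifiable algebras.

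It is asked in \cite{CN} whether the zero-dimensional morphisms are, up to some notion of equivalence, those which factor through an AF-algebra. If the codomain is kept fixed, the answer is negative for every notion of equivalence between unital maps. By a \emph{tree} we mean a set of finite sequences of positive integers which is closed under taking initial segments and contains a non-empty sequence.

\begin{thmintro}\label{trees}
For each tree $T$ there is a classifiable $\Cs$-algebra $B_T$ such that every unital embedding $\theta\colon\Z\to B_T$ has nuclear dimension zero, and the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\theta$ is approximately unitarily equivalent to a map which factors through a simple unital AF-algebra;
\item some unital $^*$-homomorphism $\Z\to B_T$ factors through a $\Cs$-algebra of real rank zero;
\item $T$ has an infinite branch.
\end{enumerate}
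The algebras $B_T$ have trivial $K_1$ and a common trace simplex. Their $K_0$-groups are subgroups of one countable group of affine functions, and depend continuously on $T$.
\end{thmintro}

The set of trees with an infinite branch is not Borel \cite[Theorem 27.1]{Kec}. Thus AF-factorisation admits no description of the kind given in Theorem \ref{main}.

Theorem \ref{trees} also bears on the real rank zero inclusions of Gabe and Neagu \cite{GN}. Bell \cite{Bell} recently showed that these need not approximately factor through algebras of real rank zero. He asked whether they do when all their matrix amplifications have real rank zero. Zero-dimensional maps have this last property, and a $^*$-homomorphism close to a unital one is unital. So any finite tree answers his question negatively.

In the positive direction, we remove the torsion hypothesis from \cite[Theorem C]{CN}, and settle the case of three extreme traces left open before \cite[Theorem 5.5]{CN}.

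\begin{thmintro}\label{factor}
Let $A$ be a unital separable nuclear $\Cs$-algebra satisfying the UCT, let $B$ be unital, simple, separable, nuclear, and $\Z$-stable with $T(B)\neq\emptyset$, and let $\theta\colon A\to B$ be a unital embedding of nuclear dimension zero. Then $\theta$ is approximately unitarily equivalent to a map which factors through a simple unital AF-algebra in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $B$ has real rank zero;
\item $A$ has no non-zero finite dimensional representations, and $B$ has at most three extreme traces;
\item $A$ has no non-zero finite dimensional representations and has a unique tracial state, and $B$ has finitely many extreme traces.
\end{enumerate}
Three cannot be replaced by four in {\rm(b)}, even for classifiable $A$ and $B$ with finitely generated $K$-theory.
\end{thmintro}

We do not solve Problem \ref{problem} for non-simple codomains or without the UCT. When $A$ has finite dimensional representations and $B$ does not have real rank zero, our condition is sufficient but not necessary, as the inclusion $\bC\subset\Z$ shows.

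\subsection*{Discussion of methods}

The $K$-theoretic criteria in \cite{CN} are proved by finding an AF-algebra between $A$ and $B$. By Theorem \ref{trees} there may be none, so we build the finite dimensional approximations one at a time. We look for approximate matrix representations $\sigma_j$ of $A$ and positive classes $g_j\in K_0(B)$ such that $\sum_j\sigma_j\otimes g_j$ matches $\theta$ exactly on a finite part of total $K$-theory, and approximately on traces. The uniqueness theorem of \cite{CGSTW} then finishes the proof.

Finding the $g_j$ is a problem in integer linear programming. The UCT provides an integer solution with no control on signs. The vanishing of $\Ka(\theta)$ allows us to move it close to any real solution whose entries lie in a certain space $V$ of affine functions on $T(B)$. The difficulty is to find a strictly positive real solution in $V$, as $V$ need not have the Riesz interpolation property and $A$ may have traces which are not faithful.

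For this we prove that the $K_0$-classes of approximate representations form polyhedral cones, up to a change of tolerance (Theorem \ref{poly}). The proof runs Schafhauser's lifting argument \cite{Sch1,Sch2} for smaller ideals than the trace-kernel ideal. A separation argument then produces the positive solution (Proposition \ref{interior}).

Section \ref{sec:prelim} recalls the total invariant and the classification results we need. The results on approximate representations are in Section \ref{sec:approx}. Theorems \ref{main}, \ref{factor}, and \ref{trees} are proved in Sections \ref{sec:main}, \ref{sec:factor}, and \ref{sec:Z}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
A \emph{trace} is a bounded positive tracial functional $\tau$, and its \emph{kernel} is the ideal $\{a:\tau(a^*a)=0\}$. Let $D$ be a unital $\Cs$-algebra, with tracial state space $T(D)$. A self-adjoint $a\in D$ defines a continuous affine function $\hat a\in\Aff T(D)$, and $\rho_D\colon K_0(D)\to\Aff T(D)$ is the pairing map. We write $f>0$ if $f$ is strictly positive at every point; this is vacuous if $T(D)=\emptyset$. Set
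\[
L_D=\overline{\rho_D(K_0(D))},\qquad V_D=\{f:\bR f\subset L_D\}.
\]
Thus $V_D$ is closed, and is the largest linear subspace contained in the group $L_D$.

We call $B$ \emph{regular} if it is unital, simple, separable, nuclear, and $\Z$-stable. Then either $B$ is purely infinite, or it has traces, stable rank one, and strict comparison. Moreover, $B$ has real rank zero if and only if $L_B=\Aff T(B)$ (see \cite{Ror}). The following fact comes from comparison and cancellation in the finite case, and from \cite{Cun} in the purely infinite case.

\begin{lemma}\label{embed}
Let $B$ be regular. Suppose $g_1,\dots,g_r\in K_0(B)$ and $d_1,\dots,d_r\geq1$ satisfy $\rho_B(g_j)>0$ and $\sum_jd_jg_j=[1_B]$. Then there is a unital embedding $\bigoplus_j\M_{d_j}\to B$ under which a minimal projection of $\M_{d_j}$ has class $g_j$.
\end{lemma}

\subsection{Sequence algebras}\label{ss:seq}
We write $\prod_\infty D_k=\prod_kD_k/\bigoplus_kD_k$, or $D_\infty$ if all $D_k$ equal $D$, and $\iota\colon D\to D_\infty$ for the diagonal embedding. Ultraproducts along a fixed free ultrafilter $\omega$ are written $\prod_\omega D_k$ and $D_\omega$. The algebra $\prod_\infty D_k$ is the inductive limit of the algebras $\prod_{k\geq N}D_k$. Hence an identity in its $K$-theory, with or without coefficients, holds in all but finitely many coordinates.

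Let $B$ be regular. By the facts behind Lemma \ref{embed}, taking coordinates identifies $K_0(B_\infty)$ with the group of sequences $(g_k)$ in $K_0(B)$ with $\sup_k\|\rho_B(g_k)\|<\infty$, modulo those which are eventually zero. Every tracial state on $B_\infty$ is in the closed convex hull of the limit traces \cite[Theorem 1.2]{NR}.

\subsection{Nuclear dimension}
A unital $^*$-homomorphism $\theta\colon A\to B$ between separable $\Cs$-algebras has nuclear dimension zero if and only if, for each finite $\mathcal F\subset A$ and $\epsilon>0$, some finite dimensional unital subalgebra of $B$ contains $\theta(\mathcal F)$ up to $\epsilon$. One direction is \cite[Lemma 3.1]{CN}. For the other, compose $\theta$ with a conditional expectation onto the subalgebra. If $B$ is regular, then $\dimnuc\theta\leq\dimnuc B\leq1$ by \cite{CETWW}.

\subsection{The total invariant}
For a unital $\Cs$-algebra $D$, the group $\Ka(D)$ is the quotient of $\bigcup_nU(\M_n(D))$ by the closure of its commutator subgroup. The total invariant $\underline KT_u(D)$ consists of the groups $K_i(D)$, $K_i(D;\bZ/q)$, and $\Ka(D)$, the ordered space $\Aff T(D)$, the class of the unit, and the natural maps between them \cite[Sections 2 and 3]{CGSTW}. There are natural exact sequences
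\begin{gather}
0\to K_i(D)/qK_i(D)\to K_i(D;\bZ/q)\to\Tor(K_{1-i}(D),\bZ/q)\to0,\label{bock}\\
0\to L_D\to\Aff T(D)\xrightarrow{\Th_D}\Ka(D)\to K_1(D)\to0.\label{thom}
\end{gather}
There are also natural maps $\zeta_D^{(q)}\colon K_0(D;\bZ/q)\to\Ka(D)$ with
\begin{equation}\label{zeta}
\zeta_D^{(q)}(g+qK_0(D))=\Th_D(\rho_D(g)/q),\qquad g\in K_0(D)
\end{equation}
(see \cite[Proposition 3.2]{CGSTW}). An \emph{even class} is an element $z$ of $K_0(D;\bZ/q_z)$, where $q_z\geq2$ or $q_z=0$, and $K_0(D;\bZ/0)$ means $K_0(D)$.

\begin{lemma}\label{bigblocks}
Let $F_k$ be finite dimensional $\Cs$-algebras such that the size of the smallest matrix block of $F_k$ tends to infinity, and let $E=\prod_\infty F_k$. Then every unitary in $\M_n(E)$ is a commutator of unitaries. The groups $\Ka(E)$, $K_1(E)$, and $K_1(E;\bZ/q)$ vanish.
\end{lemma}

\begin{proof}
A unitary in $\M_d$ is within $\pi/d$ of a unitary of determinant one, and the latter is a commutator. This proves the first claim, so $\Ka(E)$ and its quotient $K_1(E)$ vanish. The group $K_0(E)$ embeds in $\prod_kK_0(F_k)/\bigoplus_kK_0(F_k)$, so it is torsion free. Now use \eqref{bock}.
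\end{proof}

A $^*$-homomorphism is \emph{full} if the image of each non-zero element generates the codomain as an ideal. We use classification in the following form.

\begin{theorem}\label{class}
Let $A$ be a unital separable nuclear $\Cs$-algebra satisfying the UCT, and let $B$ be regular.
\begin{enumerate}[\rm(i)]
\item A morphism $\underline KT_u(A)\to\underline KT_u(B)$ which takes tracial states on $B$ to faithful traces on $A$ is induced by a unital embedding, and this is unique up to approximate unitary equivalence. The existence statement also holds for morphisms of the Elliott invariant.
\item Two unital full $^*$-homomorphisms $A\to B_\infty$ which agree on $\underline KT_u$ are approximately unitarily equivalent.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem B and Corollary C]{CGSTW}. Part (ii) is contained in \cite[Theorem 9.1]{CGSTW} when $B$ is finite. Otherwise it is Kirchberg's uniqueness theorem for full $\mathcal O_\infty$-stable maps; see \cite[Section 8]{Gab2}.

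We also use that every countable abelian group $G$, with a homomorphism $G\to\Aff S$ for a metrisable simplex $S$ and a distinguished element mapping to $1$, arises from a classifiable algebra with trivial $K_1$ \cite{Ell}. If $G$ is torsion free and has dense image, this algebra can be taken to be AF (\cite{EHS} and \cite[Theorem 14.14]{Goo}).

\section{Approximate finite dimensional representations}\label{sec:approx}

Throughout this section $A$ is unital, separable, and nuclear.

\subsection{Classes of approximate representations}
To avoid partially defined maps on $K$-theory, we soften the relations of $A$ as in Blackadar's shape theory \cite{Bla1}. Fix unitaries $u_1,u_2,\dots$ generating $A$. List the $^*$-polynomials over $\bQ+i\bQ$ as $f_1,f_2,\dots$, so that $f_j$ involves only the first $j$ variables. Let $A_m$ be the universal unital $\Cs$-algebra generated by $m$ unitaries subject to
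\[
\|f_j\|\leq\|f_j(u_1,\dots,u_j)\|+1/m,\qquad j\leq m.
\]
Then $A=\varinjlim A_m$. We write $\pi_m\colon A_m\to A$ for the canonical maps, and suppress the connecting maps from the notation. By the universal property of the limit, any $^*$-homomorphisms $A_k\to D_k$ induce a $^*$-homomorphism $A\to\prod_\infty D_k$. Here is a converse.

\begin{lemma}\label{soft}
Let $D_k$ be AF-algebras, and let $\varphi$ be a $^*$-homomorphism from $A$ to $\prod_\infty D_k$ or to $\prod_\omega D_k$. Then $\varphi\circ\pi_m$ is represented by a sequence of $^*$-homomorphisms $A_m\to D_k$ with finite dimensional range.
\end{lemma}

\begin{proof}
Lift $\varphi(1)$ to projections $e_k$, and lift $\varphi(u_1),\dots,\varphi(u_m)$ to unitaries in a finite dimensional subalgebra of $e_kD_ke_k$. These satisfy the relations of $A_m$ for almost all $k$. Use the zero map for the other $k$.
\end{proof}

An \emph{$m$-representation} is a unital $^*$-homomorphism $\sigma\colon A_m\to\M_d$. For an even class $z$ of $A_m$, set $\langle\sigma,z\rangle=\sigma_*(z)\in\bZ/q_z$. A $^*$-homomorphism $\varphi\colon A_m\to D$ with finite dimensional range is a direct sum of $m$-representations $\sigma_j$ followed by an embedding. If $g_j\in K_0(D)$ is the class of a minimal projection of the $j$th block, then
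\begin{equation}\label{fdrange}
\varphi_*(z)=\sum_j\langle\sigma_j,z\rangle g_j\in K_0(D)/q_zK_0(D).
\end{equation}

Fix $m_0$ and a finite dimensional rational subspace $P\subset K_0(A_{m_0})\otimes\bQ$ which maps injectively to $K_0(A)\otimes\bQ$. Let $P^*=\Hom_\bQ(P,\bR)$, with the maximum norm over a basis of $P$. Each $m$-representation $\sigma$ with $m\geq m_0$ defines a rational point $[\sigma]\in P^*$. Each self-adjoint bounded tracial functional $\tau$ on $A$ defines a point $[\tau]\in P^*$. Let
\[
\Gamma_m\subset P^*
\]
be the set of non-negative real combinations of classes of $m$-representations. These cones decrease with $m$. For an ideal $I$ of $A$, let $P_I$ be the kernel of $P\to K_0(A/I)\otimes\bQ$, and let $P_I^\perp\subset P^*$ be its annihilator.

\subsection{A lifting lemma}
Let $\Q$ be the universal UHF-algebra, with trace $\tr$. The algebra $\Q_\omega$ has real rank zero and trivial $K_1$. Its $K_0$-group consists of the bounded rational sequences, modulo equality on a set in $\omega$.

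Given a sequence $t=(t_k)$ in $(0,1]\cap\bQ$, call a sequence $(c_k)$ \emph{negligible} if $\lim_\omega c_k/t_k=0$. Let $J_t$ be the ideal of $\Q_\omega$ generated by the projections $(p_k)$ with $(\tr p_k)$ negligible. These are all the projections in $J_t$. As $J_t$ has an approximate unit of projections and the non-zero corners of $\Q_\omega$ are isomorphic to $\Q_\omega$, we have $K_1(J_t)=0$, and $K_0(J_t)$ is the group of negligible sequences in $K_0(\Q_\omega)$. Hence $K_0(\Q_\omega/J_t)=K_0(\Q_\omega)/K_0(J_t)$.

For $t_k=1$, the ideal $J_t$ is the trace-kernel ideal. In that case the next lemma is due to Schafhauser \cite{Sch1,Sch2}, whose proof we follow.

\begin{lemma}\label{lift}
Let $D$ be a separable nuclear $\Cs$-algebra satisfying the UCT, and let $\bar\psi\colon D\to\Q_\omega/J_t$ be an injective $^*$-homomorphism whose range does not contain the unit. Let $\kappa\colon K_0(D)\to K_0(\Q_\omega)$ be a homomorphism lifting $K_0(\bar\psi)$. Then $\bar\psi$ lifts to a $^*$-homomorphism $\psi\colon D\to\Q_\omega$ with $K_0(\psi)=\kappa$.
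\end{lemma}

\begin{proof}
Write $J=J_t$. If $b\in\Q_\omega\setminus J$ is positive, its hereditary subalgebra contains a projection $(e_k)\notin J$, and then $\lim_\omega\tr(e_k)/t_k>0$. Hence $p\precsim b$ for every projection $p\in J$.

Choose a separable unital subalgebra $E_0\subset\Q_\omega$ with image $\bar\psi(D)+\bC1$ in the quotient. Put $J_0=E_0\cap J$, and let $E\subset E_0$ be the preimage of $\bar\psi(D)$. We can arrange that
\begin{enumerate}[(a)]
\item $J_0$ has real rank zero, $K_1(J_0)=0$, and $K_0(J_0)$ is divisible and maps injectively to $K_0(\Q_\omega)$;
\item $p\precsim b$ in $E_0$ for all projections $p\in J_0$ and positive $b\in E_0\setminus J_0$;
\item for each $g\in K_0(D)$, some element of $K_0(E)$ maps both to $g$ and to $\kappa(g)$.
\end{enumerate}
Indeed, these statements hold for the whole preimage of $\bar\psi(D)+\bC1$. We obtain $E_0$ from an increasing sequence of separable subalgebras, each containing countably many witnesses for its predecessor, as in \cite[II.8.5]{Bla2}. For (b), it suffices to treat one projection in each equivalence class, and the elements $(b-\epsilon)_+\notin J$ with $b$ in a countable dense set and $\epsilon$ rational. This is because every positive element of $E_0\setminus J_0$ Cuntz dominates one of these.

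Applying (b) to $b=1-p$ shows that $J_0$ is stable \cite[Theorem 3.3]{HR}. Let $(p_i)$ list each equivalence class of projections in $J_0$ infinitely often. Given a positive $b\in E_0\setminus J_0$, we can choose orthogonal projections $q_i\in\overline{bJ_0b}$ with $q_i\sim p_i$, by applying (b) to $(1-q)b(1-q)$ with $q=q_1+\dots+q_{i-1}$. The hereditary subalgebra generated by the $q_i$ is stable and full in $J_0$. Thus the unitisation of the extension
\begin{equation}\label{ext}
0\to J_0\to E\to D\to0
\end{equation}
is purely large. By the Elliott--Kucerovsky theorem \cite{EK}, in the form \cite[Theorem 2.1]{Gab1}, the extension \eqref{ext} absorbs every trivial extension.

By (a), the boundary maps of \eqref{ext} vanish and $K_*(J_0)$ is divisible. So its class in $\Ext(D,J_0)$ is zero by the UCT. Being absorbing, the extension splits, and so its Busby map has a $^*$-homomorphic lift $\lambda\colon D\to\mathcal M(J_0)$.

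Fix an absorbing representation $\varphi_0\colon D\to\mathcal M(J_0)$. There is a unitary $u$ such that $\Ad u\circ(\lambda\oplus\varphi_0)$ also lifts the Busby map. It therefore defines a splitting $\psi_0\colon D\to E\subset\Q_\omega$. By (c), the map $\kappa-K_0(\psi_0)$ takes values in $K_0(J_0)$, and by the UCT it comes from $KK(D,J_0)$. Since $\varphi_0$ is absorbing, every element of this group is represented by a Cuntz pair of the form $(\varphi_1,\varphi_0)$ (see \cite[Proposition 2.6]{Sch2}). For the appropriate $\varphi_1$, the map $\Ad u\circ(\lambda\oplus\varphi_1)$ defines a splitting $\psi$ with $K_0(\psi)-K_0(\psi_0)=\kappa-K_0(\psi_0)$.
\end{proof}

\emph{For the rest of this section, assume that every quotient of $A$ satisfies the UCT.}

\begin{cor}\label{nbhd}
Let $\psi\colon A\to\Q_\omega$ be a $^*$-homomorphism with $\psi(1)\notin J_t$ and $1-\psi(1)\notin J_t$, and put $I=\psi^{-1}(J_t)$. Suppose that $K_0(\psi)$ is given on $P$ by a sequence of rational points $x_k\in P^*$, and that $\lambda=\lim_\omega x_k/t_k$ exists. Then $\lambda\in P_I^\perp$, and each $\Gamma_m$ contains a neighbourhood of $\lambda$ in $P_I^\perp$.
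\end{cor}

\begin{proof}
Let $\bar\psi\colon A/I\to\Q_\omega/J_t$ be the induced embedding. For $p\in P_I$ the sequence $(x_k(p))$ is negligible, so $\lambda(p)=0$.

Suppose the last assertion fails. As $\Gamma_m$ is convex, there are then rational points $\lambda_k\in P_I^\perp\setminus\Gamma_m$ with $\lambda_k\to\lambda$. The map $p\mapsto(t_k\lambda_k(p))_k$ lifts $K_0(\bar\psi)$ on the subspace $P/P_I$ of $K_0(A/I)\otimes\bQ$. It extends to a linear lift on the whole space. By Lemma \ref{lift}, this lift is induced by a $^*$-homomorphism $A/I\to\Q_\omega$. Lemma \ref{soft} and \eqref{fdrange} now give $t_k\lambda_k\in\Gamma_m$ for $\omega$-almost all $k$, which is a contradiction.
\end{proof}

\subsection{Polyhedral cones}
Let $\tau\in T(A)$ have kernel $I$. By \cite{TWW}, applied to $A/I$, there is a unital $^*$-homomorphism $A\to\Q_\omega$ inducing $\tau$. In particular, by Lemma \ref{soft}, $\tau\circ\pi_m$ is a weak$^*$ limit of normalised traces of $m$-representations.

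\begin{theorem}\label{poly}
Let $m\geq m_0$.
\begin{enumerate}[\rm(i)]
\item If $\tau$ is a non-zero trace on $A$ with kernel $I$, then $\Gamma_m$ contains a neighbourhood of $[\tau]$ in $P_I^\perp$.
\item There are $n\geq m$ and a finitely generated convex cone $\Pi$ with $\Gamma_n\subset\Pi\subset\Gamma_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We may assume that $\tau(1)=1/2$. Then $\tau$ is induced by a $^*$-homomorphism into a corner of $\Q_\omega$ of trace $1/2$. Apply Corollary \ref{nbhd} with $t_k=1$.

(ii) We use induction on $\dim P$, the case $P=0$ being trivial. The classes of $m$-representations are rational, so we can list them in a sequence. Let $\Pi_k$ be the cone generated by the first $k$ of them. If the claim fails, then for each $k\geq m$ there is a $k$-representation $\sigma_k\colon A_k\to\M_{d_k}$ with $y_k:=[\sigma_k]\notin\Pi_k$. In particular $y_k\neq0$. Put $\lambda=\lim_\omega y_k/\|y_k\|$.

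Choose rational numbers $c_k>0$ with $c_kd_k\leq1/2$ and $t_k:=c_k\|y_k\|\leq1$. Embed $\M_{d_k}$ in $\Q$ so that minimal projections have trace $c_k$. The $\sigma_k$ then induce $\psi\colon A\to\Q_\omega$, and $K_0(\psi)$ is given on $P$ by $x_k=c_ky_k$. We have $\lim_\omega x_k/t_k=\lambda\neq0$, so $\psi(1)\notin J_t$. Also $1-\psi(1)\notin J_t$, as it has trace at least $1/2$.

Let $I=\psi^{-1}(J_t)$. By Corollary \ref{nbhd}, we have $\lambda\in P_I^\perp$, and some finitely generated cone $\Pi'\subset\Gamma_m$ contains a neighbourhood of $\lambda$ in $P_I^\perp$. Since $\lambda\neq0$, the subspace $P_I$ is proper. The induction hypothesis for $P_I$ gives a finitely generated cone $\Pi''\subset\Gamma_m$ such that, for all large $k$, there is $z_k\in\Pi''$ with $z_k|_{P_I}=y_k|_{P_I}$.

By Carath\'eodory's theorem, we can form $z_k$ from generators of $\Pi''$ whose restrictions to $P_I$ are linearly independent. Then $\|z_k\|\leq C\|y_k|_{P_I}\|$ for a constant $C$. As $\lambda|_{P_I}=0$, it follows that $\lim_\omega z_k/\|y_k\|=0$. Thus the points $(y_k-z_k)/\|y_k\|$ lie in $P_I^\perp$ and converge to $\lambda$ along $\omega$. So $y_k\in\Pi'+\Pi''$ for $\omega$-almost all $k$. But $\Pi'+\Pi''\subset\Pi_k$ for large $k$, contrary to the choice of $y_k$.
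\end{proof}

\subsection{Positive decompositions}
Let $X$ be a non-empty compact convex set, and let $V\subset\Aff X$ be a closed subspace containing the constants. Let $\gamma\colon\Aff T(A)\to V$ be a unital positive linear map which is \emph{faithful}, in the sense that $\gamma(\hat a)>0$ for all non-zero $a\in A_+$. We regard $\gamma_P=(\gamma\circ\rho_A)|_P$ as an element of $P^*\otimes V$.

Fix $m\geq m_0$. A \emph{model} is a finite formal sum $s=\sum_j\sigma_j\otimes v_j$, where the $\sigma_j$ are $m$-representations and $v_j\in V$ with $v_j>0$. It determines an element of $P^*\otimes V$ and a positive map on the self-adjoint part of $A_m$:
\[
s_P=\sum_j[\sigma_j]\otimes v_j,\qquad \hat s(a)=\sum_j\Tr(\sigma_j(a))\,v_j.
\]
Here $\Tr$ is the unnormalised trace. Let $\mathcal C$ be the convex cone of all the elements $s_P$.

\begin{prop}\label{interior}
The element $\gamma_P$ lies in the interior of $\mathcal C$.
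\end{prop}

\begin{proof}
Evaluating $\gamma$ at a point of $X$ gives a faithful tracial state $\tau_0$ on $A$. Choose $\Gamma_n\subset\Pi\subset\Gamma_m$ as in Theorem \ref{poly}(ii). By Theorem \ref{poly}(i), $\Pi$ contains the class of every trace, and $[\tau_0]$ is an interior point of $\Pi$. In particular the classes of $m$-representations span $P^*$, so $\mathcal C$ has non-empty interior.

Suppose $\gamma_P$ is not an interior point. By the Hahn--Banach theorem, there is a non-zero continuous functional $\ell$ on $P^*\otimes V$ with $\ell\geq0$ on $\mathcal C$ and $\ell(\gamma_P)\leq0$. For $x\in P^*$, define a tracial functional $w(x)$ on $A$ by
\[
w(x)(a)=\ell(x\otimes\gamma(\hat a)),\qquad a=a^*.
\]
If $x\in\Pi$, then $\ell(x\otimes\,\cdot\,)$ is a positive functional on $V$. When it is non-zero it is strictly positive on each $v>0$. Hence $w\neq0$, and
\begin{equation}\label{dich}
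\text{for each $x\in\Pi$, the functional $w(x)$ is zero or a faithful trace.}
\end{equation}
Expanding $\gamma_P$ in a basis of $P^*$ shows that $\ell(\gamma_P)$ is the trace of the linear operator $x\mapsto[w(x)]$ on $P^*$.

The dual cone $\Pi^\vee\subset P\otimes\bR$ is generated by finitely many non-zero vectors $p_i$. We claim that there are traces $\nu_i$ on $A$ with
\begin{equation}\label{decomp}
w(x)=\sum_ix(p_i)\,\nu_i,\qquad x\in P^*.
\end{equation}
Let $\mu$ be the sum of the values of $w$ on the generators of $\Pi$, and identify the centre of $\pi_\mu(A)''$ with some $L^\infty(\Omega)$. Each $w(x)$ has a bounded central Radon--Nikodym derivative with respect to $\mu$, which depends linearly on $x$. These derivatives form a bounded measurable function $h\colon\Omega\to P\otimes\bR$, with values in $\Pi^\vee$ almost everywhere. Now $\Pi^\vee$ is the union of the finitely many cones generated by linearly independent subfamilies of the $p_i$. So $h=\sum_ic_ip_i$ with $c_i\in L^\infty(\Omega)_+$, and the traces $\nu_i=\mu(c_i\,\cdot\,)$ satisfy \eqref{decomp}. We discard the indices with $\nu_i=0$. At least one index remains, say $i=1$.

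By \eqref{decomp}, we have $\sum_i[\nu_i](p_i)=\ell(\gamma_P)\leq0$. Each term is non-negative because $[\nu_i]\in\Pi$, so each term is zero. Let $I_i$ be the kernel of $\nu_i$. By Theorem \ref{poly}(i), $p_i$ is non-negative on a neighbourhood of $[\nu_i]$ in $P_{I_i}^\perp$. As it vanishes at $[\nu_i]$, it vanishes on all of $P_{I_i}^\perp$. Thus
\begin{equation}\label{kill}
[\tau](p_i)=0\quad\text{for every trace $\tau$ which vanishes on $I_i$.}
\end{equation}

Since $[\tau_0]$ is interior to $\Pi$, we have $[\tau_0](p_1)>0$. So there is an extreme tracial state $\tau$ with $[\tau](p_1)>0$. Let $S=\{i:[\tau](p_i)>0\}$. The kernel of $\tau$ is the kernel of a factor representation, so it is a prime ideal. By \eqref{kill} it contains none of the ideals $I_i$ with $i\in S$. As $S$ is finite, it follows that $\bigcap_{i\in S}I_i\neq0$. But $w([\tau])=\sum_{i\in S}[\tau](p_i)\nu_i$ is a non-zero trace which vanishes on this intersection. This contradicts \eqref{dich}.
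\end{proof}

\begin{cor}\label{model}
Suppose $[1]\in P$. Let $\mathcal F\subset A_m$ be a finite set of self-adjoint contractions, let $\epsilon>0$, and let $\Sigma$ be a finite set of $m$-representations. Then there is a model $s$, in which every member of $\Sigma$ occurs, such that
\[
s_P=\gamma_P\qquad\text{and}\qquad\|\hat s(a)-\gamma(\widehat{\pi_m(a)})\|<\epsilon,\quad a\in\mathcal F.
\]
\end{cor}

\begin{proof}
As $T(A)$ is a metrisable simplex, the identity on $\Aff T(A)$ is a pointwise limit of maps $f\mapsto\sum_jf(\tau_j)f_j$, with $\tau_j\in T(A)$ and $f_j\geq0$ \cite{LL}. Add small constants to the $f_j$, apply $\gamma$, and approximate each $\tau_j\circ\pi_m$ by the normalised trace of an $m$-representation. Then add the members of $\Sigma$ with small constant coefficients. This gives models $s_k$ in which all members of $\Sigma$ occur, and with $\hat s_k(a)\to\gamma(\widehat{\pi_m(a)})$ for all self-adjoint $a\in A_m$. Applying this to the diagonal entries of projections, we get $(s_k)_P\to\gamma_P$.

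Fix $0<\delta<\min(1,\epsilon/3)$. The elements $\delta^{-1}(\gamma_P-(1-\delta)(s_k)_P)$ converge to $\gamma_P$. By Proposition \ref{interior}, for large $k$ they have the form $(s_k')_P$ for models $s_k'$. The positive map $\hat s_k'$ has norm $\|(s_k')_P([1])\|$, which tends to $1$. So $s=(1-\delta)s_k+\delta s_k'$ has the required properties for large $k$.
\end{proof}

\section{Characterising zero-dimensional $^*$-homomorphisms}\label{sec:main}

We start with necessity. For simple domains this is contained in \cite[Section 3]{CN}.

\begin{prop}\label{nec}
Let $A$ be unital, separable, and nuclear, let $B$ be regular, and let $\theta\colon A\to B$ be a unital embedding with $\dimnuc\theta=0$. If $A$ has no non-zero finite dimensional representations, or $B$ has real rank zero, then condition {\rm(ii)} of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
By \cite[Propositions 3.3 and 3.4]{CN}, the maps $K_1(\theta)$ and $K_1(\theta;\bZ/q)$ vanish. By \cite[Lemma 3.2]{CN}, $\iota\circ\theta$ factors unitally through an algebra $\prod_\infty F_k$ with each $F_k$ finite dimensional. As $A$ is nuclear and embeds in this algebra, it is quasidiagonal.

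If $B$ has real rank zero, then $\Ka(B)=K_1(B)$ by \eqref{thom}, and we are done. Suppose that $A$ has no non-zero finite dimensional representations. Then neither has $\prod_\infty F_k$, so the size of the smallest block of $F_k$ tends to infinity. By Lemma \ref{bigblocks}, $\iota(\theta(u))$ is a commutator for each unitary $u\in\M_n(A)$. Hence $\theta(u)$ is a limit of commutators in $U(\M_n(B))$.
\end{proof}

For the converse, we first match even total $K$-theory with no regard to positivity.

\begin{lemma}\label{KKfactor}
Let $A$, $B$, and $C$ be separable $\Cs$-algebras, where $A$ and $C$ satisfy the UCT and $K_1(C)=0$. Let $\theta\colon A\to B$ be a $^*$-homomorphism with $K_1(\theta)=0$. Suppose that $K_0(\theta)=\beta\circ\alpha$, where $\alpha\colon K_0(A)\to K_0(C)$ and $\beta\colon K_0(C)\to K_0(B)$, and that $\beta$ is surjective. Then $\alpha$ is induced by some $x\in KK(A,C)$ such that
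\[
\theta_*(z)=\beta(x_*(z))\in K_0(B)/q_zK_0(B)
\]
for every even class $z$ of $A$.
\end{lemma}

\begin{proof}
Note that $K_0(C;\bZ/q)=K_0(C)/qK_0(C)$, so the formula makes sense. Lift $\alpha$ and $\beta$ to $x\in KK(A,C)$ and $y\in KK(C,B)$. The class $[\theta]-yx$ vanishes on $K$-theory. By the UCT \cite{RS} it belongs to
\[
\Ext(K_1(A),K_0(B))\oplus\Ext(K_0(A),K_1(B)).
\]
Since $\beta$ is surjective, so is $\Ext(K_1(A),K_0(C))\to\Ext(K_1(A),K_0(B))$. We may therefore change $x$, without changing $\alpha$, so that the first component is zero.

The second component acts trivially on even classes. To see this, take a separable UCT algebra $B'$ with $K_0(B')=0$, and a class in $KK(B',B)$ which is an isomorphism on $K_1$. By naturality, the second component comes from an element of $\Ext(K_0(A),K_1(B'))$. That element is zero on $K_1(A)$, and $K_0(B';\bZ/q)$ embeds in $K_1(B')$ by \eqref{bock}.
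\end{proof}

The truncation of a Cuntz pair in the next proof is a device of Dadarlat and Eilers \cite{DE}.

\begin{lemma}\label{signed}
Let $A$ be a unital separable nuclear quasidiagonal $\Cs$-algebra satisfying the UCT, and let $B$ be separable. Let $\theta\colon A\to B$ be a $^*$-homomorphism such that $K_1(\theta)=0$ and $K_0(\theta)$ vanishes on torsion elements. For every finite set $Z$ of even classes of $A_m$, there are $m$-representations $\sigma_1,\dots,\sigma_r$ and $h_1,\dots,h_r\in K_0(B)$ with
\[
(\theta\circ\pi_m)_*(z)=\sum_j\langle\sigma_j,z\rangle h_j,\qquad z\in Z.
\]
\end{lemma}

\begin{proof}
Let $G$ be the direct sum of $\bQ$, the quotient of $K_0(A)$ by its torsion subgroup, and the free abelian group on the set $K_0(B)$. With the strict order from the first summand, $G$ is the $K_0$-group of a unital AF-algebra $C$. There are evident maps $\alpha$ and $\beta$ as in Lemma \ref{KKfactor}; let $x$ be the resulting class.

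Let $\pi$ be the restriction to $A$ of a faithful unital representation of $A\oplus\bC$ on a separable Hilbert space, with infinite multiplicity. Then $\varphi_0=\pi\otimes1\colon A\to\mathcal M(\K\otimes C)$ is absorbing \cite{Kas}, so $x$ is represented by a Cuntz pair $(\varphi_1,\varphi_0)$. Both maps take values in $E=\varphi_0(A)+\K\otimes C$.

Since $A$ is quasidiagonal, there are finite rank projections $e_k$ which increase to $1$ and asymptotically commute with $\pi(A)$ (see \cite[Chapter 7]{BO}). Compression by $e_k\otimes1$ defines a $^*$-homomorphism $\Theta\colon E\to(\K\otimes C)_\infty$, which agrees with $\iota$ on $\K\otimes C$. Hence
\[
(\Theta\circ\varphi_1)_*-(\Theta\circ\varphi_0)_*=\iota_*\circ x_*
\]
on even classes. Apply Lemma \ref{soft} to both maps, and pass to a sufficiently late coordinate. This shows that $x_*\circ(\pi_m)_*$ agrees on $Z$ with the difference of two $^*$-homomorphisms $A_m\to\K\otimes C$ with finite dimensional range. Now use \eqref{fdrange} and apply $\beta$.
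\end{proof}

\begin{lemma}\label{dense}
Let $B$ be unital, let $M$ be an $s\times r$ integer matrix, and let $b\in K_0(B)^s$. Suppose that $Mg=b$ has a solution $g\in K_0(B)^r$. Then the images under $\rho_B$ of all such solutions are dense in $\{v\in L_B^r:Mv=\rho_B(b)\}$.
\end{lemma}

\begin{proof}
By subtracting one solution, we may assume $b=0$. After a change of basis of $\bZ^r$, the first $r'$ columns of $M$ are zero and the others are linearly independent. The set in question is then $L_B^{r'}\oplus0$, and every element of $K_0(B)^{r'}\oplus0$ is a solution.
\end{proof}

We can now construct the finite dimensional approximations.

\begin{prop}\label{local}
Let $A$ be a unital separable nuclear $\Cs$-algebra whose quotients satisfy the UCT, and let $B$ be regular. Let $\theta\colon A\to B$ be a unital embedding satisfying condition {\rm(ii)} of Theorem \ref{main}. Fix $m,N\geq1$, $\epsilon>0$, a finite set $Z$ of even classes of $A_m$, and a finite set $\mathcal F\subset A_m$ of self-adjoint contractions. Then there are a finite dimensional unital subalgebra $F\subset B$, with all blocks of size at least $N$, and a unital $^*$-homomorphism $\varphi\colon A_m\to F\subset B$ such that
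\begin{enumerate}[\rm(a)]
\item $\varphi_*(z)=(\theta\circ\pi_m)_*(z)$ for $z\in Z$;
\item $|\tau(\varphi(a))-\tau(\theta(\pi_m(a)))|<\epsilon$ for $a\in\mathcal F$ and $\tau\in T(B)$;
\item $\|\varphi(a)\|>\|\pi_m(a)\|-\epsilon$ for $a\in\mathcal F$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $[1]\in Z$. Let $P\subset K_0(A_m)\otimes\bQ$ be spanned by the $z\in Z$ with $q_z=0$. After increasing $m$ and pushing $Z$ and $\mathcal F$ forward, we may assume that $P$ maps injectively to $K_0(A)\otimes\bQ$.

Let $\gamma=\Aff T(\theta)$. By \eqref{thom}, the condition $\Ka(\theta)=0$ implies that $K_1(\theta)=0$ and that the range of $\gamma$ lies in $L_B$, hence in $V_B$. By \eqref{bock}, the map $K_0(\theta)$ vanishes on torsion elements, and for each $z\in Z$ there is $b_z\in K_0(B)$ with
\[
(\theta\circ\pi_m)_*(z)=b_z+q_zK_0(B).
\]
If $q_z\neq0$, then $\zeta_B^{(q_z)}$ vanishes on this class, by naturality. So \eqref{zeta} gives
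\begin{equation}\label{div}
\rho_B(b_z)/q_z\in L_B.
\end{equation}

Take $\sigma_j$ and $h_j$ from Lemma \ref{signed}. We can adjoin further $m$-representations to this list, giving them the coefficient $h_j=0$. By quasidiagonality and Lemma \ref{soft}, we may thus assume that $\max_j\|\sigma_j(a)\|>\|\pi_m(a)\|-\epsilon$ for $a\in\mathcal F$.

Suppose $T(B)\neq\emptyset$. Then $\gamma$ is faithful, as $\theta$ is injective and $B$ is simple. Apply Corollary \ref{model} with $V=V_B$. After enlarging the list again, we have $v_j\in V_B$ with $v_j>0$ and
\begin{gather}
\sum_j\langle\sigma_j,z\rangle v_j=\rho_B(b_z),\qquad z\in Z,\ q_z=0,\label{real}\\
\Big\|\sum_j\Tr(\sigma_j(a))v_j-\gamma(\widehat{\pi_m(a)})\Big\|<\epsilon,\qquad a\in\mathcal F.\label{tracial}
\end{gather}
If $T(B)=\emptyset$, all statements about the $v_j$ are vacuous.

Replace each $\sigma_j$ by the pair $\sigma_j^{\oplus N}$, $\sigma_j^{\oplus(N+1)}$, with coefficients $-h_j$ and $h_j$ in $K_0(B)$, and both with coefficient $v_j/(2N+1)$ in $V_B$. This preserves everything above, so we may assume that each $\sigma_j$ has dimension $d_j\geq N$.

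Choose integers $a_{zj}$ representing $\langle\sigma_j,z\rangle$, and consider the system
\begin{equation}\label{system}
\sum_ja_{zj}g_j+q_ze_z=b_z,\qquad z\in Z,
\end{equation}
in the unknowns $g_j,e_z\in K_0(B)$. It has a solution with $g_j=h_j$. The system obtained by replacing $b_z$ with $\rho_B(b_z)$ has a solution in $L_B$ with $g_j=v_j$. Indeed, the equations with $q_z=0$ hold by \eqref{real}. For $q_z\neq0$ we take $e_z=(\rho_B(b_z)-\sum_ja_{zj}v_j)/q_z$, which is in $L_B$ by \eqref{div} and because $v_j\in V_B$.

By Lemma \ref{dense}, the system \eqref{system} has a solution with $\rho_B(g_j)$ so close to $v_j$ that $\rho_B(g_j)>0$, and \eqref{tracial} holds with $\rho_B(g_j)$ in place of $v_j$. The equation for $z=[1]$ reads $\sum_jd_jg_j=[1_B]$. Let $\eta\colon\bigoplus_j\M_{d_j}\to B$ be the embedding from Lemma \ref{embed}, and let $F$ be its range. Then $\varphi=\eta\circ\bigoplus_j\sigma_j$ satisfies (a) by \eqref{fdrange}, and (b) and (c) by construction.
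\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\dimnuc\theta\leq1$, and in view of Proposition \ref{nec}, it remains to prove (ii)$\Rightarrow$(i). Apply Proposition \ref{local} with $m=N=k$ and $\epsilon=1/k$. We choose the finite sets so that, for each $m$, they eventually contain the image of every even class of $A_m$ and of every member of a countable dense set of self-adjoint contractions in $A_m$. The resulting maps $A_k\to F_k\subset B$ induce a unital $^*$-homomorphism
\[
\varphi\colon A\to{\textstyle\prod_\infty}F_k\subset B_\infty.
\]

We claim that $\varphi$ and $\iota\circ\theta$ have the same total invariant. Both vanish on $\Ka$, on $K_1$, and on $K_1$ with coefficients, by Lemma \ref{bigblocks} and by hypothesis. By (b) they agree on limit traces, and hence on all traces. By (a) and Section \ref{ss:seq} they agree on $K_0$.

Let $z\in K_0(A;\bZ/q)$. As both maps vanish on $K_1$, the difference $\varphi_*(z)-(\iota\circ\theta)_*(z)$ is the image of some $(g_k)\in K_0(B_\infty)$. By (a), for large $k$ we have $g_k=qg_k'$ with $g_k'\in K_0(B)$. The sequence $(\rho_B(g_k'))$ is bounded, so $(g_k)\in qK_0(B_\infty)$. This proves the claim.

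The map $\iota\circ\theta$ is full because $B$ is simple and unital. To see that $\varphi$ is full, let $a\in A_+$ have norm one, and lift $\varphi(a)$ to positive contractions $b_k$. By (c), $(b_k-\frac12)_+\neq0$ for large $k$. If $B$ has traces, choose $c>0$ with $\tau(\theta((a-\frac12)_+))\geq2c$ for all $\tau\in T(B)$. By (b), $\tau((b_k-\frac12)_+)>c$ for all $\tau$ once $k$ is large.

By strict comparison or pure infiniteness, there is therefore an $n$ such that $1_B\precsim(b_k-\frac12)_+\otimes1_n$ for all large $k$. So there are columns $y_k\in B^n$ with $\|y_k\|\leq\sqrt2$ and $y_k^*(b_k\otimes1_n)y_k=1_B$. Hence $\varphi(a)$ is full.

By Theorem \ref{class}(ii), $\varphi$ and $\iota\circ\theta$ are approximately unitarily equivalent. Given a finite set $\mathcal F\subset A$ and $\epsilon>0$, lift a suitable unitary in $B_\infty$ to unitaries $w_k\in B$. For large $k$, the algebra $w_kF_kw_k^*$ contains $\theta(\mathcal F)$ up to $\epsilon$. Thus $\dimnuc\theta=0$.
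\end{proof}

\section{Factorisations with a fixed codomain}\label{sec:factor}

An AF-algebra between $A$ and $B$ can be found when $V_B$ is open in $L_B$ and can be ordered as the space of affine functions on a simplex.

\begin{proof}[Proof of Theorem \ref{factor}, cases {\rm(a)--(c)}]
By Proposition \ref{nec}, $\theta$ satisfies condition (ii) of Theorem \ref{main}. Put $V=V_B$ and $\gamma=\Aff T(\theta)$. As in the proof of Proposition \ref{local}, $K_1(\theta)=0$, the map $K_0(\theta)$ vanishes on torsion elements, $\gamma$ takes values in $V$, and \eqref{div} holds.

We first find a metrisable simplex $S$ and a unital positive linear homeomorphism $j\colon\Aff S\to V$ such that $j^{-1}\circ\gamma$ is positive and faithful. In case (a), $V=\Aff T(B)$. In case (b), either $V=\Aff T(B)$ or $\dim V\leq2$. In both cases the state space of $V$ is a simplex, and we take it to be $S$. In case (c), $V$ is finite dimensional. We let $S$ be a simplex of full dimension in $\{f\in V^*:f(1)=1\}$ which contains the state space of $V$. This works because $\Aff T(A)=\bR$.

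Let $H=\rho_B^{-1}(V)$. In case (a) we have $H=K_0(B)$. In the other cases $L_B$ is a closed subgroup of a finite dimensional space, so it is the direct sum of $V$ and a discrete lattice. In all cases it follows that
\[
\overline{\rho_B(H)}=V,\qquad L_B=V+\rho_B(K_0(B)),\qquad K_0(B)=H\oplus\bZ^d
\]
for some $d\geq0$. The range of $K_0(\theta)$ lies in $H$. By \eqref{div} and the middle equality, the range of $K_0(\theta;\bZ/q)$ lies in the summand $H/qH$ of $K_0(B)/qK_0(B)$.

Let $G$ be the direct sum of the quotient of $K_0(A)$ by its torsion subgroup and the free abelian group on the set $H$. Let $\alpha\colon K_0(A)\to G$ and $\beta\colon G\to H$ be the evident maps, so that $\beta$ is surjective and $\beta\circ\alpha=K_0(\theta)$. The map $j^{-1}\circ\rho_B\circ\beta\colon G\to\Aff S$ has dense range. It is therefore the pairing map of a simple unital infinite dimensional AF-algebra $C$ with $K_0(C)=G$, $[1_C]=\alpha([1_A])$, and $T(C)=S$.

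Apply Lemma \ref{KKfactor} to $C\oplus\bC^d$, with the maps $(\alpha,0)$ and $\beta\oplus\mathrm{id}$. Let $x\in KK(A,C)$ be the first component of the resulting class. Since $\theta_*$ takes even classes into $H/qH$, we have $\theta_*=\beta\circ x_*$ on even classes.

As $\Ka(C)=0$ and $K_1(C)=0$, the triple $(x_*,0,j^{-1}\circ\gamma)$ is a morphism $\underline KT_u(A)\to\underline KT_u(C)$. By Theorem \ref{class}(i), it is induced by a unital embedding $\psi\colon A\to C$. Likewise, $(\beta,j)$ is induced by a unital embedding $\eta\colon C\to B$. The maps $\eta\circ\psi$ and $\theta$ agree on even classes and on traces, and both vanish on the rest of the total invariant. So they are approximately unitarily equivalent.
\end{proof}

The next example completes the proof of Theorem \ref{factor}.

\begin{example}
Let $W=\{x\in\bR^4:x_1-x_2=x_3-x_4\}$. This space has the basis
\[
u=(1,1,1,1),\qquad d=(1,-1,1,-1),\qquad e=(1,1,0,0)+\sqrt2\,d.
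\]
Let $G$ be the group generated by $u$, $d$, $e$, and $\sqrt3\,u+\sqrt5\,d+\sqrt7\,e$. It is dense in $W$ by Kronecker's theorem. On the four generators, the functional $(x_1-x_2)/2$ takes the values $0$, $1$, $\sqrt2$, and $\sqrt5+\sqrt{14}$. The last three are rationally independent, so
\begin{equation}\label{rigid}
\{x\in G:x_1=x_2\}=\bZ u.
\end{equation}

Let $B$ be classifiable with four extreme traces $\tau_1,\dots,\tau_4$, with $K_1(B)=0$, and with $K_0(B)=G\subset\bR^4=\Aff T(B)$. Let $A$ be classifiable with two extreme traces $\mu_1,\mu_2$, with $K_0(A)=\bZ[1_A]$, and with $K_1(A)=0$. By Theorem \ref{class}(i), there is a unital embedding $\theta\colon A\to B$ with
\[
\tau_1\circ\theta=\tau_2\circ\theta=\mu_1,\qquad\tau_3\circ\theta=\tau_4\circ\theta=\mu_2.
\]
The range of $\Aff T(\theta)$ lies in $W=L_B$, so $\Ka(\theta)=0$ by \eqref{thom}. Also $K_1(A;\bZ/q)=0$. Hence $\dimnuc\theta=0$ by Theorem \ref{main}.

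Suppose that $\theta'$ is approximately unitarily equivalent to $\theta$, and that $\theta'(A)\subset D\subset B$ with $D$ of real rank zero. Then $\hat c\in W$ for every self-adjoint $c\in D$, as $c$ is a limit of linear combinations of projections. Distinct extreme traces have disjoint GNS representations, so there are positive contractions $a_k\in A$ with $\mu_1(a_k)\to1$ and $\mu_2(a_k)\to0$.

Let $p\in D$ be a projection. The traces of $p\theta'(a_k)p$ converge to $(\tau_1(p),\tau_2(p),0,0)$, so this vector lies in $W$. Thus $\tau_1(p)=\tau_2(p)$, and \eqref{rigid} gives $p\in\{0,1\}$. So $D=\bC1$, which is absurd. Therefore $\theta'$ does not factor through an algebra of real rank zero.
\end{example}

\section{Embeddings of $\Z$ and trees}\label{sec:Z}

We use the following result of Elliott and R\o rdam \cite[Corollary 12]{ER}. A separable unital $\Cs$-algebra of real rank zero with no non-zero finite dimensional representations contains a unital copy of a simple infinite dimensional AF-algebra.

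Let $\mathcal S$ be the set of finite sequences $s=((i_1,n_1),\dots,(i_l,n_l))$ of pairs of positive integers, and write $\bar s=(i_1,\dots,i_l)$. Let $Y=[0,1]^{\mathcal S}$, with coordinate functions $y_s$. Define $g_s\in C(Y,\bR)$ recursively by
\[
g_\emptyset=1,\qquad g_{s^\frown(i,n)}=\frac1n\,g_s+\frac1{n^2}\,y_{s^\frown(i,n)}.
\]
For all $s$, $i$, and $r\in\bR$, we have
\begin{equation}\label{line}
\lim_{n\to\infty}\lfloor rn\rfloor\,g_{s^\frown(i,n)}=rg_s.
\end{equation}
For $s\neq\emptyset$, let $\delta_s\in Y$ be the indicator function of $\{s\}$, and put $c_s(f)=f(\delta_s)-f(0)$. Then $c_s(g_s)\neq0$, and $c_s(g_t)=0$ unless $s$ is an initial segment of $t$. In particular, the $g_s$ are linearly independent.

For a tree $T$, let $G_T$ be the group generated by the $g_s$ with $\bar s\in T$. Whether a given element belongs to $G_T$ depends on only finitely many nodes of $T$, so $T\mapsto G_T$ is continuous. Let $B_T$ be the classifiable algebra with
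\[
K_0(B_T)=G_T\subset C(Y,\bR)=\Aff T(B_T),\qquad[1]=g_\emptyset,\qquad K_1(B_T)=0.
\]

\begin{proof}[Proof of Theorem \ref{trees}]
The tree $T$ contains a sequence of length one, so \eqref{line} shows that $L_{B_T}$ contains the constants. Since $K_1(\Z)=0$ and $\Aff T(\Z)=\bR$, this gives $\Ka(\theta)=0$. Also $K_1(\Z;\bZ/q)=0$. By Theorem \ref{main}, $\dimnuc\theta=0$.

(i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii). By passing to a corner and then to a subalgebra, we may assume that the intermediate algebra is separable and that both maps are unital. It contains $\Z$ unitally, so it has no non-zero finite dimensional representations. By the result of Elliott and R\o rdam, there is a unital map $C\to B_T$ from a simple infinite dimensional AF-algebra. Let $H\subset G_T$ be the image of $K_0(C)$. As $L_C=\Aff T(C)$, the closure of $H$ is a linear subspace of $C(Y,\bR)$.

Let $R$ be the set of those $s$ for which $g_s$ has a non-zero coefficient in some element of $H$. Then $\emptyset\in R$, and we claim that each $s\in R$ has a proper extension in $R$. If this fails for $s=\emptyset$, then $H=\bZ1$. If it fails for some $s\neq\emptyset$, then $c_s(H)$ is a non-zero subgroup of $c_s(g_s)\bZ$. Neither is possible when $\overline H$ is a linear subspace. This proves the claim, and so $T$ has an infinite branch.

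(iii)$\Rightarrow$(i). Fix an infinite branch. Let $H$ be generated by the $g_s$ for which $\bar s$ is an initial segment of it. By \eqref{line}, $\overline H$ is a linear subspace. Given $h\in H$ with $h>0$, choose $k\in H$ close to $\frac25h$. Then $h'=3k-h$ and $h''=h-2k$ are strictly positive elements of $H$, and $h=2h'+3h''$.

By Lemma \ref{embed}, for each non-zero projection $p\in B_T$ with class in $H$, the corner $pB_Tp$ therefore contains a unital copy of $\M_2\oplus\M_3$ whose minimal projections have classes in $H$. Start from $\bC1$, and apply this repeatedly to a minimal projection in each block. We obtain an increasing sequence of finite dimensional unital subalgebras of $B_T$, the $l$th of which has all blocks of size at least $2^l$.

The closure of their union is an AF-algebra with no non-zero finite dimensional representations. It contains a simple infinite dimensional AF-algebra $C$ unitally, and $\Z$ embeds unitally in $C$. Finally, any two unital embeddings of $\Z$ in a $\Z$-stable algebra are approximately unitarily equivalent \cite[Corollary 1.12]{ToW}.
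\end{proof}

\end{document}
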